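# A short proof of the covariance–coalescence identity and of integration by parts for the KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Quastel and Xian proved an integration-by-parts formula for the KPZ fixed point. They deduced that the derivative of the flat height covariance is minus a coalescence probability. The hard step in their proof, and in Zhang's independent proof of the covariance identity, is to show that paths which merge in the scaling limit also meet before the limit is taken. We obtain this step from the polymer integration-by-parts formula itself, applied to a small power of a crossing probability. The proof uses no convergence of geodesics and no results on disjoint paths.

## 1. Results

Let $\mathcal L$ be the directed landscape [3] and let $S(x,y)=\mathcal L(x,0;y,1)$ be the Airy sheet. Fix a terminal reward $f\in C^1(\mathbb R)$ with $K=\|f'\|_\infty<\infty$, and set
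$$\mathfrak h(x)=\max_y\{S(x,y)+f(y)\}.$$
Let $Y(x)$ be the rightmost maximizer and $\gamma(x)$ the rightmost geodesic from $(x,0)$ to $(Y(x),1)$. Let $\tau_{x,z}\in[0,1]\cup\{\infty\}$ be the first meeting time of $\gamma(x)$ and $\gamma(z)$.

For $G\in C_b^1(\mathbb R^d)$ and compactly supported finite signed measures $\nu_1,\dots,\nu_d$, put
$$\Phi(\mathfrak h)=G\Big(\int\mathfrak h\,d\nu_1,\dots,\int\mathfrak h\,d\nu_d\Big),\qquad D\Phi(\mathfrak h;dz)=\sum_j\partial_jG(\cdots)\,\nu_j(dz),$$
$$\Lambda(v)=\mathbb E\Big[\Phi(\mathfrak h)f'(Y(v))+\int\operatorname{sgn}(z-v)\,\mathbf 1_{\{\tau_{v,z}\le1\}}\,D\Phi(\mathfrak h;dz)\Big].$$

**Theorem 1 (integration by parts).** For all $a<b$,
$$\mathbb E\big[\Phi(\mathfrak h)(\mathfrak h(b)-\mathfrak h(a))\big]=\int_a^b\Lambda(v)\,dv.\tag{1}$$
Consequently, $\mathbb E[\Phi(\mathfrak h)\langle g,\partial_x\mathfrak h\rangle]=\int g(v)\Lambda(v)\,dv$ for every $g\in C_c^1(\mathbb R)$.

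**Theorem 2 (covariance and coalescence).** Let $f=0$, $C(x)=\operatorname{Cov}(\mathfrak h(0),\mathfrak h(x))$ and $p(x)=\mathbb P(\tau_{0,x}\le1)$. Then
$$C(a)-C(b)=\int_a^bp(x)\,dx,\qquad 0\le a<b.$$
In particular, $C$ is absolutely continuous on $[0,\infty)$ and $C'=-p$ almost everywhere.

### Previous work

These are Theorems 2.3 and 2.1 of Gu, Quastel and Xian [7]. There Theorem 1 is stated for $f\in C_c^1$ and measures $\nu_j$ with continuous densities. Zhang [12] independently proved Theorem 2 with a continuous derivative, as well as a version for Brownian rewards, which we do not treat.

Both proofs pass from the O'Connell–Yor polymer to geodesics of Brownian last-passage percolation, and then prove that meeting probabilities converge.

- The proof in [7] first shows that intersections of the prelimit geodesics are non-degenerate. It then uses convergence and Hölder regularity of geodesics, Hammond's exponent for disjoint polymers, and the Dauvergne–Syed isometry.
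- The proof in [12] starts from the last-passage identity of [11]. It uses the scaling limit of two-path passage times and a two-line representation to show that disjointness has a strictly positive cost.

### What is new

Our proof uses none of those tools. Its inputs are convergence to the Airy sheet, one tail bound, and the local Brownian behaviour of the Airy$_2$ process.

Let $\theta(x,z)$ be twice the quenched probability that independent polymers from $x<z$, at inverse temperature $\beta$, end in reversed order. The polymer version of (1) has $\theta$ in place of the coalescence indicator. Convergence to the Airy sheet shows that $\Delta=-\beta^{-1}\log\theta(x,z)$ tends to $0$ exactly on the coalescence event. We need the much stronger statement that $\theta\to1$ there.

The new ingredient is identity (10), which lets us integrate by parts against $e^{-r\Delta}$. For large $r$ it shows that $\theta(x,v)$ and $\theta(v,z)$, with $x<v<z$, agree on average on that event. For $v$ near $x$, the first is near $1$ because the height is locally Brownian.

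Gaussian integration by parts with an exchange of path tails is due to Gu and Quastel [6], and was adapted to this polymer in [7, 11]. We prove the versions we need. The telescoping in Lemma 5 parallels the computation of Poisson brackets for planar networks in [5].

## 2. Standard inputs

We use the basic properties of the landscape from [3]. Geodesics exist between all pairs of points. The sheet $S$ is continuous and decays parabolically in $y$, locally uniformly in $x$. Its law is invariant under diagonal translations and under exchange of its arguments.

Let $\lambda=n^{1/3}$, with $n$ so large that $\lambda\ge K$. Let $B=(B_1,\dots,B_n)$ be independent two-sided Brownian motions of variance $2$. A *path* is a sequence $\mathbf s=(s_0<\dots<s_n)$. Its *exit* is $y_{\mathbf s}=s_n-\lambda/2$, and its *length* is $\ell_{\mathbf s}=s_n-s_0$. Define
$$B[\mathbf s]=\sum_{k=1}^n\big(B_k(s_k)-B_k(s_{k-1})\big),\qquad S_n(x,y)=\sup_{s_0=x,\ y_{\mathbf s}=y}\big\{B[\mathbf s]-2\lambda\ell_{\mathbf s}-\lambda^2\big\},$$
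with $\sup\varnothing=-\infty$. We quote three results, the first two after Brownian rescaling.

**(A)** [3, Theorem 1.3]. There are couplings under which $S_n\to S$ locally uniformly, in probability.

**(B)** [4, Proposition 4.3], with the identification of Brownian last passage with the top line of Dyson Brownian motion [10]. There are constants $c_1,c_2,c_3>0$ such that, for each $n$, $x$ and $m>0$, with probability at least $1-c_1e^{-c_2m^{3/2}}$,
$$S_n\big(x,x+\tfrac\lambda2(t-1)\big)\le-\lambda^2(\sqrt t-1)^2+\sqrt t\,\big[m+c_3\log^{2/3}(1+\lambda|\log t|)\big]\quad\text{for all }t>0.$$

**(C)** On compact intervals, the increments of the parabolic Airy$_2$ process $S(0,\cdot)$ are absolutely continuous with respect to Brownian motion of variance $2$ [2, Proposition 4.1]. For fixed $y$, we have $\delta^{-1/2}(S(0,y\pm\delta)-S(0,y))\Rightarrow N(0,2)$ as $\delta\downarrow0$ [8, 1].

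Write $x\sim z$ if $Y(x)=Y(z)$.

**Lemma 3.**

1. The map $Y$ is nondecreasing, and $\tau_{x,z}\le1$ if and only if $x\sim z$.
2. For fixed $x$, the maximizer of $S(x,\cdot)+f$ is almost surely unique.
3. For fixed $x$, we have $\delta^{-1/2}(\mathfrak h(x\pm\delta)-\mathfrak h(x))\Rightarrow N(0,2)$ as $\delta\downarrow0$.

*Proof.* If a geodesic from $(x,0)$ to $(y,1)$ meets one from $(z,0)$ to $(w,1)$, exchanging their tails gives
$$S(x,y)+S(z,w)\le S(x,w)+S(z,y).\tag{2}$$
So if $\gamma(x)$ and $\gamma(z)$ meet, each of $Y(x),Y(z)$ is a maximizer for both starting points. As both are rightmost, $x\sim z$. The converse is trivial. Paths whose order is reversed must meet, so $Y$ is nondecreasing.

Part 2 follows from (C), the Cameron–Martin theorem, and uniqueness of the Brownian maximizer on an interval.

For part 3 we use a local comparison in the spirit of [1]. Let $x-1\le a<b\le x+1$. By (2), $S(b,y)-S(a,y)$ is nondecreasing in $y$. The increment $\mathfrak h(b)-\mathfrak h(a)$ lies between its values at $Y(a)$ and $Y(b)$. Hence, on the event that $|Y(x-1)|,|Y(x+1)|\le R$,
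$$S(b,-R)-S(a,-R)\le\mathfrak h(b)-\mathfrak h(a)\le S(b,R)-S(a,R).$$
Take $\{a,b\}=\{x,x\pm\delta\}$. After division by $\sqrt\delta$, both bounds converge in law to $N(0,2)$, by (C) and the symmetries of $S$. Let $R\to\infty$. ∎

## 3. Exact identities for the polymer

Fix $n$ and $\beta\in\mathbb N$. The O'Connell–Yor polymer is defined by
$$H(\mathbf s)=B[\mathbf s]-2\lambda\ell_{\mathbf s}-\lambda^2+f(y_{\mathbf s}),$$
$$h(x)=\frac1\beta\log\int_{s_0=x}e^{\beta H(\mathbf s)}\,d\mathbf s,\qquad Q_x(d\mathbf s)=e^{\beta(H(\mathbf s)-h(x))}\,d\mathbf s,$$
where $d\mathbf s=ds_1\cdots ds_n$. The variable $\sup_{k,t}(|B_k(t)|-|t|/(4n))$ has exponential tails. Hence, for $s_0$ in a fixed compact set,
$$-A-c\,\ell_{\mathbf s}\le H(\mathbf s)\le A-\ell_{\mathbf s}/2,\tag{3}$$
where $A\ge1$ is a random variable with all moments. In this section $A$ and the constants $c$ may depend on $n$, $\beta$, $f$ and the compact set.

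Let $\mu_x$ be the law of the exit under $Q_x$, and let $M_x$ be its distribution function, which is continuous. For $x<z$ put
$$\theta(x,z)=\theta(z,x)=2\,(\mu_x\otimes\mu_z)\{(y,w):y>w\}=2\int M_z\,d\mu_x.$$

The energy $H$ is a sum of functions of single coordinates. Thus $Q_x$ is a Markov chain in which $s_k$ is drawn from a measure depending only on $k$ and the environment, conditioned on $(s_{k-1},\infty)$. Each step is stochastically increasing in $s_{k-1}$, so $\mu_x$ is stochastically increasing in $x$. Since $\int M_x\,d\mu_x=1/2$,
$$0<\theta\le1,\qquad \theta(x,z)\le\theta(x',z')\quad\text{if }x\le x'<z'\le z.\tag{4}$$

Consider measurable functions $F(B)$ on continuous environments of sublinear growth. Call $F$ *regular* if $\mathbb EF^2<\infty$ and, for all bounded continuous $\eta:\mathbb R\to\mathbb R^n$,
$$\frac d{dr}F(B+r\eta)\Big|_{r=0}=\int\eta[\mathbf t]\,\nabla F(d\mathbf t).$$
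Here $\nabla F$ is a signed measure on paths, depending measurably on $B$, whose total variation is bounded by a deterministic constant. For example, $h(z)$ is regular with $\nabla h(z)=Q_z$. By the chain rule, $\Phi(h)$ is regular too.

Write $\mathbf s+a$ for the translated path. The function
$$a\mapsto\operatorname{Cov}(B[\mathbf s+a],B[\mathbf t])=2\sum_k\big|[s_{k-1}+a,s_k+a]\cap[t_{k-1},t_k]\big|$$
is $2n$-Lipschitz. Its right derivative at $0$ is $2J(\mathbf s,\mathbf t)$, where
$$J(\mathbf s,\mathbf t)=\sum_{k=1}^n\big(\mathbf 1_{[t_{k-1},t_k)}(s_k)-\mathbf 1_{[t_{k-1},t_k)}(s_{k-1})\big).$$
Define
$$\mathcal D_vF=2\iint J(\mathbf s,\mathbf t)\,Q_v(d\mathbf s)\,\nabla F(d\mathbf t).$$
The operator $\mathcal D_v$ inherits the chain rule from $\nabla$.

**Lemma 4 (Gaussian integration by parts).** For regular $F$ and $a<b$,
$$\mathbb E\big[F\,(h(b)-h(a))\big]=\int_a^b\mathbb E\big[F\,\mu_v(f')+\mathcal D_vF\big]\,dv.\tag{5}$$

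*Proof.* For $0<\varepsilon\le1$, replace $B[\mathbf s]$ in the energy by $B^\varepsilon[\mathbf s]=\varepsilon^{-1}\int_0^\varepsilon B[\mathbf s+u]\,du$. Leave $F$ unchanged. Let $h^\varepsilon$ be the resulting free energy and $q=q_v^\varepsilon$ the polymer density from $v$. Put $X_{\mathbf s}=(B[\mathbf s+\varepsilon]-B[\mathbf s])/\varepsilon$.

After enlarging $A$, the bound (3) holds uniformly in $\varepsilon$, and $|X_{\mathbf s}|\le c(A+\ell_{\mathbf s})/\varepsilon$. It follows that $|h^\varepsilon(v)|\le cA$ and $q(\mathbf s)\le e^{cA-\beta\ell_{\mathbf s}/2}$. Jensen's inequality applied to $e^{\beta\ell_{\mathbf s}/4}$ then gives $\int\ell_{\mathbf s}\,q\,d\mathbf s\le cA$. These bounds justify the interchanges of integrals, derivatives and limits below.

Translating the whole path gives
$$\partial_vh^\varepsilon(v)=\int\big(X_{\mathbf s}+f'(y_{\mathbf s})\big)q(\mathbf s)\,d\mathbf s.\tag{6}$$
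Let $\kappa(\mathbf s,\mathbf t)=\operatorname{Cov}(X_{\mathbf s},B^\varepsilon[\mathbf t])$, so that $|\kappa|\le2n$. Integration by parts in the single Gaussian variable $X_{\mathbf s}$ differentiates in the bounded direction $\eta_k(t)=\operatorname{Cov}(X_{\mathbf s},B_k(t))$. For almost every $\mathbf s$, it gives
$$\begin{aligned}\mathbb E[X_{\mathbf s}Fq(\mathbf s)]={}&\mathbb E\Big[q(\mathbf s)\int\operatorname{Cov}(X_{\mathbf s},B[\mathbf t])\,\nabla F(d\mathbf t)\Big]\\&+\beta\,\mathbb E\Big[Fq(\mathbf s)\Big(\kappa(\mathbf s,\mathbf s)-\int\kappa(\mathbf s,\mathbf t)q(\mathbf t)\,d\mathbf t\Big)\Big].\end{aligned}$$
The covariance of $B^\varepsilon[\mathbf s+u]$ and $B^\varepsilon[\mathbf t+u]$ does not depend on $u$. Differentiating it shows that $\kappa(\mathbf s,\mathbf t)=-\kappa(\mathbf t,\mathbf s)$. The second line therefore vanishes on integration over $\mathbf s$.

Now multiply (6) by $F$, take expectations, and integrate over $v\in[a,b]$. As $\varepsilon\downarrow0$, we have $h^\varepsilon\to h$ and $q\,d\mathbf s\to Q_v$ in total variation. Also $\operatorname{Cov}(X_{\mathbf s},B[\mathbf t])\to2J(\mathbf s,\mathbf t)$ boundedly, for every pair of paths. Dominated convergence gives (5). ∎

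**Lemma 5 (exchange of tails).** For $v\ne z$ and bounded measurable $\phi$,
$$\iint J(\mathbf s,\mathbf t)\,\phi(y_{\mathbf t})\,Q_v(d\mathbf s)\,Q_z(d\mathbf t)=\int\phi\,\big(M_z-\mathbf 1_{\{z<v\}}\big)\,d\mu_v.\tag{7}$$

*Proof.* Almost everywhere, the $k$th summand of $J$ equals
$$\mathbf 1\{s_{k-1}<t_{k-1}<s_k<t_k\}-\mathbf 1\{t_{k-1}<s_{k-1}<t_k<s_k\}.$$
On these two events, exchange $(s_k,\dots,s_n)$ with $(t_k,\dots,t_n)$. This preserves Lebesgue measure and $H(\mathbf s)+H(\mathbf t)$. It turns $\phi(y_{\mathbf t})$ into $\phi(y_{\mathbf s})$, and it turns the summand into
$$\mathbf 1\{s_{k-1}<t_{k-1}<t_k<s_k\}-\mathbf 1\{t_{k-1}<s_{k-1}<s_k<t_k\}=\mathbf 1\{t_k<s_k\}-\mathbf 1\{t_{k-1}<s_{k-1}\}.$$
The sum over $k$ telescopes to $\mathbf 1\{y_{\mathbf t}<y_{\mathbf s}\}-\mathbf 1\{z<v\}$. Integrating gives (7). ∎

Taking $\phi=1$ yields
$$\mathcal D_vh(z)=\operatorname{sgn}(z-v)\,\theta(v,z),\qquad v\ne z.\tag{8}$$
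For $F=h(b)-h(a)$, equations (4), (5) and (8) give $\mathbb EF^2\le(b-a)(K\,\mathbb E|F|+2)$. Hence, uniformly in $n$ and $\beta$,
$$\|h(b)-h(a)\|_{L^2}\le K(b-a)+\sqrt{2(b-a)}.\tag{9}$$

**Lemma 6 (the key identity).** For $x<z$, let $\Delta=\Delta(x,z)=-\beta^{-1}\log\theta(x,z)\ge0$. For every $r>0$, the function $e^{-r\Delta}$ is regular, and
$$\mathcal D_ve^{-r\Delta}=re^{-r\Delta}\big(\theta(x,v)-\theta(v,z)\big),\qquad x<v<z.\tag{10}$$

*Proof.* Differentiating the definition of $\theta$ gives
$$\nabla\Delta(d\mathbf t)=Q_x(d\mathbf t)+Q_z(d\mathbf t)-\frac2{\theta(x,z)}\Big[M_z(y_{\mathbf t})\,Q_x(d\mathbf t)+\big(1-M_x(y_{\mathbf t})\big)\,Q_z(d\mathbf t)\Big].$$
The subtracted term is the sum of the two marginals of $Q_x\otimes Q_z$ conditioned on reversed exits. So $\nabla\Delta$ has total variation at most $4$, and $e^{-r\Delta}$ is regular.

By (7), the contribution of the subtracted term to $\mathcal D_v\Delta$ is a multiple of
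$$\int\big[M_z(M_x-1)+(1-M_x)M_z\big]\,d\mu_v=0.$$
By (8), the first two terms contribute $\theta(v,z)-\theta(x,v)$. The chain rule gives (10). ∎

## 4. The limit

We use the couplings in (A), and let first $\beta\to\infty$ and then $n\to\infty$. Write $\overline{\lim}=\limsup_n\limsup_\beta$. For numbers, $a_{n,\beta}\to a$ means $\overline{\lim}\,|a_{n,\beta}-a|=0$. Convergence in probability and in $L^1$ are understood in the same way. Bounded convergence remains valid, by two applications of Fatou's lemma.

**Lemma 7.** For fixed $x<z$, in probability,
$$h(x)\to\mathfrak h(x),\qquad\mu_x(f')\to f'(Y(x)),\qquad\Delta(x,z)\to\Delta_\infty(x,z),$$
where $\Delta_\infty(x,z)\ge0$ almost surely vanishes exactly when $x\sim z$.

*Proof.* We first localize the exits. In (B), put $y=x+\frac\lambda2(t-1)$ and $\rho=\lambda|\sqrt t-1|$. Then
$$|y-x|\le\rho+\frac{\rho^2}{2\lambda},\qquad\sqrt t\le1+\rho,\qquad\lambda\sqrt t\,|\log t|\le2\rho(1+\rho).$$
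Using $\log(1+u)\le u$ and $K\le\lambda$, on the event in (B) we get
$$S_n(x,y)+f(y)\le f(x)-\rho^2/2+(K+m+2c_3)(1+\rho)^{5/3}.$$
This tends to $-\infty$ as $|y|\to\infty$, uniformly in $n$.

Let $U\subset\mathbb R$ be open and nonempty. Then $h(x)+\beta^{-1}\log\mu_x(U)$ is the logarithm of the $L^\beta$ norm of the continuous integrable function $e^H$ on the open set of paths from $x$ with exit in $U$. As $\beta\to\infty$, it converges to $\sup_U(S_n(x,\cdot)+f)$. By (A) and localization,
$$h(x)+\beta^{-1}\log\mu_x(U)\to\sup_U\,(S(x,\cdot)+f)\quad\text{in probability}.$$
The case $U=\mathbb R$ is the first claim. By Lemma 3(2), $\mu_x(U)\to0$ in probability on the event $Y(x)\notin\overline U$. Taking half-lines with rational endpoints shows that $\mu_x$ concentrates at $Y(x)$. This gives the second claim, since $f'$ is bounded and continuous.

The same argument, for pairs of paths with exits in the open set $\{y>w\}$, shows that $\Delta(x,z)$ converges to
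$$\Delta_\infty(x,z)=\mathfrak h(x)+\mathfrak h(z)-\max_{y\ge w}\{S(x,y)+f(y)+S(z,w)+f(w)\}.$$
By uniqueness of maximizers, this vanishes exactly when $Y(x)\ge Y(z)$, that is, when $x\sim z$. ∎

**Proposition 8.** For every $z$ and all but countably many $u$, we have $\theta(u,z)\to\mathbf 1_{\{u\sim z\}}$ in $L^1$.

*Proof.* **Step 1: nearby starting points.** Fix $x$, and let $[a,b]$ be $[x,x+\delta]$ or $[x-\delta,x]$, with $0<\delta\le1$. Set
$$T=\frac1\delta\int_a^b\big[(1-\theta(a,v))+(1-\theta(v,b))\big]\,dv\in[0,2].$$
We claim that
$$\lim_{\delta\downarrow0}\ \overline{\lim}\ \mathbb ET=0.\tag{11}$$
Let $\xi=(h(b)-h(a))/\sqrt\delta$ and $\psi=\tanh$. Equations (5) and (8), with $F=\psi(\xi)$, give
$$\mathbb E[\psi'(\xi)\,T]\le\mathbb E[2\psi'(\xi)-\xi\psi(\xi)]+K\sqrt\delta.$$
By (9), $\|\xi\|_{L^2}\le K+2$, which gives uniform integrability. Pass to the limit using Lemma 7, and then let $\delta\downarrow0$ using Lemma 3(3). The right side tends to $\mathbb E[2\psi'(Z)-Z\psi(Z)]=0$, where $Z$ has law $N(0,2)$. Finally, for every $R>0$,
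$$\mathbb ET\le\frac{\mathbb E[\psi'(\xi)\,T]}{\psi'(R)}+\frac{2(K+2)^2}{R^2}.$$
Letting $R\to\infty$ after the other limits proves (11).

**Step 2: distant starting points.** Fix $x<u<z$ and $0<\delta<\min(1,u-x)$. Apply (5) on $[x,x+\delta]$ to $F=e^{-r\Delta(x,z)}\in(0,1]$. By (9) and (10),
$$\Big|\int_x^{x+\delta}\mathbb E\big[F\,(\theta(x,v)-\theta(v,z))\big]\,dv\Big|\le\frac{2K+2}r.$$
For these $v$, (4) gives $\theta(v,z)\le\theta(u,z)$. Therefore
$$\mathbb E\big[F\,(1-\theta(u,z))\big]\le\frac1\delta\int_x^{x+\delta}\mathbb E[1-\theta(x,v)]\,dv+\frac{2K+2}{r\delta}\le\mathbb ET+\frac{2K+2}{r\delta}.$$
For each fixed $r$, Lemma 7 shows that $F\to1$ in probability on $\{x\sim z\}$. Take $\overline{\lim}$, then let $r\to\infty$, and then let $\delta\downarrow0$. By (11),
$$\mathbb E\big[\mathbf 1_{\{x\sim z\}}(1-\theta(u,z))\big]\to0.\tag{12}$$
The same argument on $[z-\delta,z]$ gives
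$$\mathbb E\big[\mathbf 1_{\{x\sim z\}}(1-\theta(x,u))\big]\to0.\tag{13}$$

**Step 3: conclusion.** On $\{u\not\sim z\}$, Lemma 7 gives $\theta(u,z)=e^{-\beta\Delta(u,z)}\to0$ in probability. Since $Y$ is monotone, $\{x\sim z\}\subset\{u\sim z\}$. So (12) implies
$$\overline{\lim}\ \mathbb E\big|\theta(u,z)-\mathbf 1_{\{u\sim z\}}\big|\le\mathbb P(u\sim z)-\mathbb P(x\sim z),\qquad x<u<z.$$
The function $u\mapsto\mathbb P(u\sim z)$ is monotone on $(-\infty,z)$, so it has at most countably many discontinuities. At every other $u<z$, let $x\uparrow u$. Points to the right of the fixed point are handled in the same way using (13). ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* Apply (5) to $F=\Phi(h)$. By (8), ignoring the countably many $v$ that are atoms of some $\nu_j$,
$$\mathbb E\big[\Phi(h)(h(b)-h(a))\big]=\int_a^b\mathbb E\Big[\Phi(h)\,\mu_v(f')+\int\operatorname{sgn}(z-v)\,\theta(v,z)\,D\Phi(h;dz)\Big]\,dv.\tag{14}$$

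By Lemma 7 and (9), each increment of $h$ converges in $L^1$ to the corresponding increment of $\mathfrak h$, and (9) also holds for $\mathfrak h$. Writing $h(z)=h(0)+(h(z)-h(0))$, we obtain $\int h\,d\nu_j\to\int\mathfrak h\,d\nu_j$ in probability. Hence $\Phi(h)$ and the coefficients of $D\Phi(h;\cdot)$ converge in probability. They are also uniformly bounded.

The left side of (14) therefore converges to the left side of (1). On the right side, use Lemma 7 for the first term. For the second, Proposition 8 and bounded convergence give
$$\int|\nu_j|(dz)\int_a^b\mathbb E\big|\theta(v,z)-\mathbf 1_{\{v\sim z\}}\big|\,dv\to0.$$
Since $\{v\sim z\}=\{\tau_{v,z}\le1\}$, this proves (1).

For the last assertion, choose $a$ to the left of the support of $g$. Multiply (1) by $-g'(b)$ and integrate over $b>a$. ∎

*Proof of Theorem 2.* For $f=0$, the process $\mathfrak h$ is stationary. Its one-point law is a rescaled GOE Tracy–Widom law [9], so it is square integrable. Apply (1) to $\Phi(\mathfrak h)=R\tanh(\mathfrak h(0)/R)$ and let $R\to\infty$. For $0\le a<b$, dominated convergence gives
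$$C(b)-C(a)=\mathbb E\big[\mathfrak h(0)(\mathfrak h(b)-\mathfrak h(a))\big]=-\int_a^bp(v)\,dv.\qquad∎$$

**Remark.** As observed in [12], for $\delta>0$ the difference $p(x)-p(x+\delta)=\mathbb P(Y(-x)=Y(0)<Y(\delta))$ is nonincreasing in $x\ge0$. So $p$ is convex, hence continuous on $(0,\infty)$, and $C'(x)=-p(x)$ holds for every $x>0$.

## References

1. E. Cator and L. P. R. Pimentel, *On the local fluctuations of last-passage percolation models*, Stochastic Process. Appl. 125 (2015).
2. I. Corwin and A. Hammond, *Brownian Gibbs property for Airy line ensembles*, Invent. Math. 195 (2014).
3. D. Dauvergne, J. Ortmann and B. Virág, *The directed landscape*, Acta Math. 229 (2022).
4. D. Dauvergne and B. Virág, *Bulk properties of the Airy line ensemble*, Ann. Probab. 49 (2021).
5. M. Gekhtman, M. Shapiro and A. Vainshtein, *Poisson geometry of directed networks in a disk*, Selecta Math. 15 (2009).
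6. Y. Gu and J. Quastel, *Integration by parts and invariant measure for KPZ*, Trans. Amer. Math. Soc. 379 (2026).
7. Y. Gu, J. Quastel and T. Xian, *Height function covariance and point-to-line coalescence in the directed landscape*, arXiv:2611.33444.
8. J. Hägg, *Local Gaussian fluctuations in the Airy and discrete PNG processes*, Ann. Probab. 36 (2008).
9. K. Johansson, *Discrete polynuclear growth and determinantal processes*, Comm. Math. Phys. 242 (2003).
10. N. O'Connell and M. Yor, *A representation for non-colliding random walks*, Electron. Commun. Probab. 7 (2002).
11. F. Rassoul-Agha, X. Shen, R. Zhang and G. Zheng, *Coalescence and fluctuations of O'Connell–Yor polymers via the free-energy correlation profile*, arXiv:2609.02064.
12. R. Zhang, *Coalescence and the two-point covariance in the directed landscape*, arXiv:2611.30085.
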